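\documentclass[leqno,11pt]{article}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\T}{\mathbb T}
\newcommand{\eps}{\varepsilon}
\newcommand{\oF}{\overline F}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{pro}[theo]{Proposition}
\newtheorem{defi}[theo]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[theo]{\bf Remark}

\begin{document}

\title{\bf Homogenization of accelerated Frenkel-Kontorova models\\
without hull functions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Forcadel, Imbert and Monneau proved that a strongly damped Frenkel-Kontorova
chain with $n$ types of particles is governed at large scales by one
Hamilton-Jacobi equation. We give a short proof of their theorem. It rests on
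a single comparison inequality for the system of ODEs, which follows from
Gronwall's lemma and yields both the effective Hamiltonian and the convergence.
No corrector is constructed and no equation is regularized. The proof also
shows that the effective Hamiltonian is globally Lipschitz continuous, and that
the initial gradient need not be bounded away from zero.
\end{abstract}

\noindent{\small{\bf AMS Classification:} 35B27, 35F21, 34A33, 34C12, 49L25.}
\smallskip

\noindent{\small{\bf Keywords:} Frenkel-Kontorova models, periodic
homogenization, Hamilton-Jacobi equations, monotone systems, rotation number}

\section{Introduction}

This paper gives a simple proof of the homogenization theorem of Forcadel,
Imbert and Monneau \cite[Theorem 1.5]{FIM} for damped chains of particles
\begin{equation}\label{eq:newton}
m_0\ddot U_i+\dot U_i=F_i(\tau,U_{i-m},\dots,U_{i+m}),\qquad i\in\Z .
\end{equation}
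The forces are periodic, the particles are of $n$ types, and the mass $m_0$ is
small enough for the dynamics to preserve an order.

The proof in \cite{FIM}, like that of \cite{FIM0} for $m_0=0$, uses Evans'
perturbed test function method \cite{E}, with hull functions as correctors. The
method needs continuous correctors, whereas hull functions may jump. For this
reason a non-local gradient term is added to the system. For the perturbed
system one then has to prove a comparison principle, an ordering property, a
gradient bound, an ergodic theorem and the existence of Lipschitz hull
functions.

Here we work with the ODEs only, and prove one inequality
(Proposition~\ref{pro:key}). It says that, up to an additive constant, the gap
between two chains at site $j$ is at most the largest gap that existed, a time
$\tau$ earlier, within distance $c\tau$ of $j$. We use it three times.
Comparing an evenly spaced chain with its own future gives the effective
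Hamiltonian. Comparing two evenly spaced chains gives its Lipschitz continuity.
Comparing an arbitrary chain with an evenly spaced one gives the viscosity
inequalities. The additive constant disappears in the rescaling, and this is
why no corrector is needed.
\bigskip

Several ideas come from earlier work. The identification of a limit from
monotonicity, finite speed of propagation and affine data goes back to Lions,
Papanicolaou and Varadhan \cite{LPV}. It was developed for growth models by
Rezakhanlou \cite{R}; see also \cite[Proposition 3.5]{L}. The convergence
argument closest to ours is that of Cardaliaguet and Forcadel \cite{CF}. They
combine a localization lemma with affine data for a random first order traffic
model, which has one-sided interactions, no periodic potential and explicit
correctors. Our construction of the mean velocity is Poincar\'e's construction
of the rotation number; for this point of view on Frenkel-Kontorova chains, see
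\cite{HQZ,RS}. The change of unknown that makes \eqref{eq:newton} monotone is
taken from \cite{FIM}, where it is credited to \cite{BM,HQZ}. The elementary
bounds of Lemma~\ref{lem:bounds} and \eqref{eq:osc} also have counterparts in
\cite[Section 4.1]{FIM}; they are proved again below.

\subsection{The classical Frenkel-Kontorova model}

The basic example is
\[
m_0\ddot U_i+\dot U_i=U_{i+1}-2U_i+U_{i-1}+\sin(2\pi U_i)+L,\qquad
U_i(0)=\eps^{-1}u_0(i\eps),\quad \dot U_i(0)=0 .
\]
Let $0<m_0\le 1/(8+8\pi)$, and let $u_0$ be non-decreasing and Lipschitz
continuous. Theorem~\ref{th:main} below, with $n=m=1$, shows that
$\eps U_{\lfloor x/\eps\rfloor}(t/\eps)$ converges locally uniformly to the
viscosity solution of a problem of the form
\begin{equation}\label{eq:HJ}
u^0_t=\oF(u^0_x)\quad\text{in }(0,+\infty)\times\R,\qquad u^0(0,\cdot)=u_0 .
\end{equation}
This contains \cite[Theorem 1.1]{FIM}.

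\subsection{General systems with $n$ types of particles}

Fix integers $n\ge1$ and $m\ge0$. Set $\alpha_0=1/(2m_0)$,
$\Xi_i=U_i+2m_0\dot U_i$ and $[U]_{i,m}=(U_{i-m},\dots,U_{i+m})$. Then
\eqref{eq:newton} becomes
\begin{equation}\label{eq:ode}
\dot U_i=\alpha_0(\Xi_i-U_i),\qquad
\dot\Xi_i=2F_i(\tau,[U]_{i,m})+\alpha_0(U_i-\Xi_i).
\end{equation}
Our assumptions on the functions $F_j(\tau,V)$, where
$V=(V_{-m},\dots,V_m)\in\R^{2m+1}$, are those of \cite{FIM}.
\begin{itemize}
\item[(A1)] {\bf (Regularity)} $F_j$ is continuous, and
$|F_j(\tau,V)-F_j(\tau,W)|\le L_F|V-W|_\infty$.
\item[(A2)] {\bf (Monotonicity in $V_i$, $i\ne0$)} $F_j$ is non-decreasing in
$V_i$ for $i\neq0$.
\item[(A3)] {\bf (Monotonicity in $V_0$)} $2F_j(\tau,V)+\alpha_0V_0$ is
non-decreasing in $V_0$.
\item[(A4)] {\bf (Periodicity)}
$F_j(\tau+1,V)=F_j(\tau,V)=F_j(\tau,V_{-m}+1,\dots,V_m+1)$.
\item[(A5)] {\bf (Periodicity of the types)} $F_{j+n}=F_j$.
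\item[(A6)] {\bf (Ordering)} If $V_{-m}\le\dots\le V_{m+1}$, then
\[
2F_{j+1}(\tau,V_{-m+1},\dots,V_{m+1})+\alpha_0V_1\ \ge\
2F_j(\tau,V_{-m},\dots,V_m)+\alpha_0V_0 .
\]
\end{itemize}
The rescaled problem reads, for $j\in\Z$, $t>0$ and $x\in\R$,
\begin{equation}\label{eq:eps}
\left\{\begin{aligned}
&(u^\eps_j)_t=\alpha_0\,\frac{\xi^\eps_j-u^\eps_j}{\eps},\qquad
(\xi^\eps_j)_t=2F_j\Big(\frac t\eps,\Big[\frac{u^\eps}{\eps}\Big]_{j,m}\Big)
+\alpha_0\,\frac{u^\eps_j-\xi^\eps_j}{\eps},\\
&u^\eps_{j+n}(t,x)=u^\eps_j(t,x+\eps),\qquad
\xi^\eps_{j+n}(t,x)=\xi^\eps_j(t,x+\eps),
\end{aligned}\right.
\end{equation}
\begin{equation}\label{eq:ic}
u^\eps_j(0,x)=u_0\Big(x+\frac{j\eps}n\Big),\qquad
\xi^\eps_j(0,x)=\zeta^\eps\Big(x+\frac{j\eps}n\Big).
\end{equation}
On the initial data we assume the following.
\begin{itemize}
\item[(A0)] {\bf (Initial data)} $u_0$ and $\zeta^\eps$ are non-decreasing and
$K_0$-Lipschitz, and $\|u_0-\zeta^\eps\|_\infty\le M_0\eps$.
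\end{itemize}
No derivative in $x$ occurs in \eqref{eq:eps}, so the problem is solved by
integrating \eqref{eq:ode} for each fixed $x$. We check in the Appendix that
the result is the unique viscosity solution in the sense of \cite{FIM}.

\begin{theo}[\bf Homogenization]\label{th:main}
Assume {\rm(A1)-(A6)}. There is a Lipschitz continuous function
$\oF:\R\to\R$ with the following property. For all data satisfying {\rm(A0)}
and all $j\in\Z$, the functions $u^\eps_j$ and $\xi^\eps_j$ given by
\eqref{eq:eps}-\eqref{eq:ic} converge as $\eps\to0$, uniformly on compact
subsets of $[0,+\infty)\times\R$, to the unique viscosity solution $u^0$ of
\eqref{eq:HJ}.
\end{theo}

\begin{rem}
This contains \cite[Theorem 1.5]{FIM}. There, the derivatives of the initial
data are also assumed to be at least $1/K_0$, and $\oF$ is only shown to be
continuous.
\end{rem}

Besides the Cauchy-Lipschitz theorem, Gronwall's lemma and the Arzel\`a-Ascoli
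theorem, the proof uses one outside result, namely uniqueness for the limit
problem: \emph{if $\oF$ is globally Lipschitz continuous, then \eqref{eq:HJ}
has at most one continuous viscosity solution} (Ishii \cite[Theorem 2.5]{I}; it
is stated in this form in \cite[Theorem 3.4]{L}).

\subsection{The effective Hamiltonian}

For $p\ge0$, let $X^p=(U^p,\Xi^p)$ be the solution of \eqref{eq:ode} with
$U^p_i(0)=\Xi^p_i(0)=pi/n$. The number $\oF(p)$ is its mean velocity.

\begin{theo}[\bf Effective Hamiltonian]\label{th:erg}
Assume {\rm(A1)-(A6)}. For each $p\ge0$ there is a unique real number $\oF(p)$
such that
\begin{equation}\label{eq:erg}
\Big|U^p_i(\tau)-\frac{pi}n-\oF(p)\,\tau\Big|\le C
\qquad\text{for all } i\in\Z,\ \tau\ge0,
\end{equation}
for some constant $C$, which can be chosen locally bounded in $p$. Moreover
$|\oF(p)-\oF(q)|\le\frac cn|p-q|$, where $c=(2L_F+\alpha_0)e^m$.
\end{theo}

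Negative slopes never occur, and we set $\oF(p)=\oF(0)$ for $p<0$.

\subsection{Hull functions and qualitative properties}

The remaining results of \cite{FIM}, Theorems 1.10 and 1.11 there, play no role
in our proof. They follow quickly from Theorem~\ref{th:erg}, and we include
them because they show that our $\oF$ is the effective Hamiltonian of
\cite{FIM}.

\begin{defi}[\bf Hull function]
Let $p>0$ and $\lambda\in\R$. A family $H_j=(h_j,g_j):\R^2\to\R^2$, $j\in\Z$,
is a hull function for $(p,\lambda)$ if
\begin{itemize}
\item $(\tau,y)\mapsto (H_j(\tau,py+\lambda\tau))_j$ is a viscosity solution on
$\R^2$ of \eqref{eq:eps} with $\eps=1$;
\item $H_j(\tau,z)$ is non-decreasing in $j$ and in $z$, and $1$-periodic in
$\tau$; it is independent of $\tau$ if the $F_j$ are;
\item $H_j(\tau,z+1)=H_j(\tau,z)+1$, $H_{j+n}(\tau,z)=H_j(\tau,z+p)$, and each
$H_j(\tau,z)-z$ is bounded.
\end{itemize}
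\end{defi}

\begin{theo}[\bf Further properties of $\oF$]\label{th:more}
Assume {\rm(A1)-(A6)}.

\noindent{\bf(i)} For $p>0$, a hull function for $(p,\lambda)$ exists if and
only if $\lambda=\oF(p)$.

\noindent{\bf(ii)} Let $\oF(L,p)$ be the effective Hamiltonian of $(F_j+L)_j$,
for $L\in\R$. It is continuous in $(L,p)$ and non-decreasing in $L$, and
$|\oF(L,p)-L|\le C_p$ with $C_p$ independent of $L$.
\end{theo}

\subsection{Organization of the article}

The comparison inequality is established in Section~\ref{s2}.
Section~\ref{s3} derives Theorem~\ref{th:main} from it and from
Theorem~\ref{th:erg}, whose proof occupies Section~\ref{s4}. This completes the
proof of homogenization. Section~\ref{s5} contains the proof of
Theorem~\ref{th:more}, and the Appendix deals with the viscosity formulation of
\eqref{eq:eps}.

\subsection{Notation}

A \emph{configuration} is a sequence $X=(X_i)_{i\in\Z}$ with
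$X_i=(U_i,\Xi_i)\in\R^2$. Inequalities, positive parts and the addition of a
real number are understood component by component, and
$|X_i|=\max(|U_i|,|\Xi_i|)$. A configuration is \emph{ordered} if
$X_i\le X_{i+1}$ for all $i$. We set $F_*=\max_{j,\tau}|F_j(\tau,0)|$. The
letter $C$ denotes constants that may change from line to line. They depend
only on $m,\alpha_0,L_F,F_*$ and on the integer $K$ of
Definition~\ref{def:adm}. Assumptions (A1)-(A6) are in force throughout.

\section{Comparison principles}\label{s2}

Let $E$ be the space of configurations such that $e^{-|i|}X_i\to0$ as
$|i|\to\infty$. It is a Banach space for each of the equivalent norms
\[
\|X\|_j=\sup_{i\in\Z}e^{-|i-j|}|X_i|,\qquad j\in\Z .
\]
We write \eqref{eq:ode} as
\[
\dot X+\alpha_0X=\Phi(\tau,X),\qquad
\Phi_i(\tau,X)=\big(\alpha_0\Xi_i,\ 2F_i(\tau,[U]_{i,m})+\alpha_0U_i\big).
\]
By (A2)-(A3), $\Phi_i$ is non-decreasing in $X$. By (A1), it is a
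$(2L_F+\alpha_0)$-Lipschitz function of $X_{i-m},\dots,X_{i+m}$. Since
$X\le Y+(X-Y)^+$, it follows that, with $c=(2L_F+\alpha_0)e^m$,
\begin{equation}\label{eq:Phi}
\big\|\big(\Phi(\tau,X)-\Phi(\tau,Y)\big)^+\big\|_j\le c\,\|(X-Y)^+\|_j .
\end{equation}
In particular $\Phi(\tau,\cdot):E\to E$ is $c$-Lipschitz. The map $\Phi$ is
also continuous in $\tau$, since each $\Phi_i$ is, and
$e^{-|i|}\Phi_i(\tau,X)\to0$ uniformly in $\tau$. Thus each $X(0)\in E$ gives a
unique solution $X\in C^1([0,+\infty);E)$, which we call a \emph{chain}. It
depends continuously on $X(0)$, and it is the limit of the Picard iterates for
\begin{equation}\label{eq:duh}
X(\tau)=e^{-\alpha_0\tau}X(0)+\int_0^\tau e^{-\alpha_0(\tau-s)}\Phi(s,X(s))\,ds .
\end{equation}
By (A4)-(A5), if $X$ is a chain, then so is
\begin{equation}\label{eq:sym}
\tau\mapsto\big(X_{i+kn}(\tau+r)+l\big)_{i\in\Z}
\qquad\text{for } k,l\in\Z,\ r\in\N .
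\end{equation}

\begin{lem}[\bf Comparison and ordering]\label{lem:comp}
Two chains $X,Y$ satisfy, for all $j\in\Z$ and $\tau\ge0$,
\begin{equation}\label{eq:gron}
\|(X(\tau)-Y(\tau))^+\|_j\le e^{c\tau}\,\|(X(0)-Y(0))^+\|_j .
\end{equation}
In particular, $X(0)\le Y(0)$ implies $X(\tau)\le Y(\tau)$. Moreover, if $X(0)$
is ordered, so is $X(\tau)$.
\end{lem}

\begin{proof}
By \eqref{eq:duh} and \eqref{eq:Phi}, the left hand side $N(\tau)$ of
\eqref{eq:gron} satisfies $N(\tau)\le N(0)+c\int_0^\tau N$, and Gronwall's
lemma applies. The ordered configurations form a closed convex cone in $E$, and
(A6) says that $\Phi(\tau,\cdot)$ maps this cone into itself. Hence the Picard
iterates starting from the constant function $X(0)$ stay in the cone, and so
does their limit.
\end{proof}

\begin{defi}[\bf Admissible chains]\label{def:adm}
Let $K\ge1$ be an integer. A chain is $K$-admissible if $X(0)$ is ordered and,
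for all $i$, $X_{i+n}(0)\le X_i(0)+K$ and $|\Xi_i(0)-U_i(0)|\le K$.
\end{defi}

\begin{lem}[\bf A priori bounds]\label{lem:bounds}
A $K$-admissible chain satisfies, at all times and for all $i$,
\[
U_i\le U_{i+1}\le U_{i+n}\le U_i+K,\qquad |\Xi_i-U_i|\le C,\qquad
|\dot U_i|\le C .
\]
\end{lem}

\begin{proof}
The first inequalities follow from the ordering and from the comparison of the
chains $(X_{i+n})_i$ and $X+K$. They give
$|U_{i+k}-\lfloor U_i\rfloor|\le mK+1$ for $|k|\le m$. Hence, by (A4) and (A1),
\begin{equation}\label{eq:B}
|F_i(\tau,[U]_{i,m})|\le B:=F_*+L_F(mK+1).
\end{equation}
The difference $D=\Xi_i-U_i$ solves $\dot D=2F_i-2\alpha_0D$, so that
$|D|\le\max(K,B/\alpha_0)$. Finally $\dot U_i=\alpha_0D$.
\end{proof}

We can now prove the inequality on which everything rests.

\begin{pro}[\bf Local comparison up to a constant]\label{pro:key}
Let $X=(U,\Xi)$ and $\tilde X=(\tilde U,\tilde\Xi)$ be $K$-admissible chains.
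For all $s,\tilde s,\tau\ge0$ and $j\in\Z$,
\begin{equation}\label{eq:key}
U_j(s+\tau)-\tilde U_j(\tilde s+\tau)\le
\max_{|i-j|\le c\tau}\big(U_i(s)-\tilde U_i(\tilde s)\big)+C .
\end{equation}
Exchanging the two chains gives the corresponding lower bound, with $\min$ and
$-C$.
\end{pro}

\begin{proof}
Since the velocities are bounded, we may replace $s$ and $\tilde s$ by their
integer parts. Let $a$ be the maximum in \eqref{eq:key}. Every $i\in\Z$ lies
within distance
\[
1+(|i-j|-c\tau)^+\le 1+e^{|i-j|-c\tau}
\]
of one of the indices in this maximum. By Lemma~\ref{lem:bounds}, the sequence
$i\mapsto U_i(s)-\tilde U_i(\tilde s)$ is $K$-Lipschitz, and $\Xi-U$ and
$\tilde\Xi-\tilde U$ are bounded by $C$. So there is an integer $l\le a+C$ such
that
\[
X_i(s)-\tilde X_i(\tilde s)-l\le Ke^{|i-j|-c\tau}\qquad\text{for all } i\in\Z,
\]
that is, $\|(X(s)-\tilde X(\tilde s)-l)^+\|_j\le Ke^{-c\tau}$. By
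\eqref{eq:sym}, both $X(s+\cdot)$ and $\tilde X(\tilde s+\cdot)+l$ are chains.
Then \eqref{eq:gron} gives $U_j(s+\tau)-\tilde U_j(\tilde s+\tau)\le l+K$.
\end{proof}

\section{Convergence}\label{s3}

In this section we take Theorem~\ref{th:erg} for granted. Its proof, in
Section~\ref{s4}, uses only Section~\ref{s2}.

\begin{proof}[Proof of Theorem \ref{th:main}]
Fix an integer $K\ge\max(1,K_0,M_0)$. For each $x$,
\begin{equation}\label{eq:line}
X^{\eps,x}_i(\tau)=\eps^{-1}\big(u^\eps_i(\eps\tau,x),\,\xi^\eps_i(\eps\tau,x)\big)
\end{equation}
is the chain with the initial data prescribed by \eqref{eq:ic}. By (A0), it is
$K$-admissible.
\medskip

\noindent{\bf Step 1: compactness.}
Let $w^\eps(t,\cdot)$ be the piecewise affine interpolation of the values
\[
w^\eps(t,i\eps/n)=u^\eps_i(t,0),\qquad i\in\Z .
\]
Lemma~\ref{lem:bounds} gives $0\le w^\eps_x\le nK$ and $|w^\eps_t|\le C$.
Moreover $w^\eps(0,\cdot)\to u_0$ uniformly.

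By comparison, $u^\eps_j$ is non-decreasing in $x$. Hence, for
$k\eps\le x\le(k+1)\eps$ with $k\in\Z$, both $u^\eps_j(t,x)$ and
$w^\eps(t,x+j\eps/n)$ lie between $u^\eps_{j+kn}(t,0)$ and
$u^\eps_{j+(k+1)n}(t,0)$. These two numbers differ by at most $K\eps$. As
$|\xi^\eps_j-u^\eps_j|\le C\eps$, we get
\[
|u^\eps_j-w^\eps|+|\xi^\eps_j-w^\eps|\le C(1+|j|)\,\eps .
\]
By the Arzel\`a-Ascoli theorem and uniqueness for \eqref{eq:HJ}, it is
therefore enough to show that any locally uniform limit $w$ of $w^\eps$, along
a sequence $\eps\to0$, is a viscosity solution of \eqref{eq:HJ}. Such a limit
is Lipschitz continuous, non-decreasing in $x$, and equal to $u_0$ at $t=0$.
\medskip

\noindent{\bf Step 2: comparison with affine functions.}
We claim that, for $p\ge0$, $x\in\R$ and $0<h\le t$,
\begin{equation}\label{eq:aff}
\min_{|y-x|\le ch/n}\big\{w(t-h,y)-py\big\}\ \le\ w(t,x)-px-h\oF(p)\ \le\
\max_{|y-x|\le ch/n}\big\{w(t-h,y)-py\big\}.
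\end{equation}
Enlarge $K$ so that $K\ge p$, which makes $X^p$ admissible. Apply
Proposition~\ref{pro:key} to $X^{\eps,0}$ and $X^p$ with
\[
s=(t-h)/\eps,\qquad \tilde s=0,\qquad \tau=h/\eps,\qquad
j=\lfloor nx/\eps\rfloor .
\]
Multiplying by $\eps$ and using \eqref{eq:erg}, we obtain, with
$x_\eps=j\eps/n$,
\[
w^\eps(t,x_\eps)-px_\eps-h\oF(p)\le
\max_{|y-x_\eps|\le ch/n}\big\{w^\eps(t-h,y)-py\big\}+C\eps .
\]
Letting $\eps\to0$ gives the upper bound in \eqref{eq:aff}. The lower bound
comes in the same way from the lower bound in Proposition~\ref{pro:key}.
\medskip

\noindent{\bf Step 3: the viscosity inequalities.}
Let $\phi\in C^1$ be such that $w-\phi$ has a local maximum at $(t,x)$, with
$t>0$, and put $p=\phi_x(t,x)$. Since $w$ is non-decreasing in $x$, we have
$p\ge0$. As $h\to0^+$, uniformly for $|y-x|\le ch/n$,
\[
w(t-h,y)\le w(t,x)+\phi(t-h,y)-\phi(t,x)=w(t,x)-h\phi_t(t,x)+p(y-x)+o(h).
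\]
The upper bound in \eqref{eq:aff} now gives
$-h\oF(p)\le-h\phi_t(t,x)+o(h)$, that is, $\phi_t(t,x)\le\oF(p)$. At a local
minimum we again have $p\ge0$, and the lower bound in \eqref{eq:aff} gives
$\phi_t(t,x)\ge\oF(p)$. Thus $w$ solves \eqref{eq:HJ}.
\end{proof}

\section{Ergodicity}\label{s4}

\begin{proof}[Proof of Theorem \ref{th:erg}]
Fix an integer $K\ge\max(1,p)$, so that $X^p$ is $K$-admissible, and set
$f(\tau)=U^p_0(\tau)$.
\medskip

\noindent{\bf Step 1: oscillations in space.}
For $k\in\Z$ we have $X^p_{i+kn}(0)=X^p_i(0)+kp$. By \eqref{eq:sym} and
comparison, $\lfloor kp\rfloor\le U^p_{kn}(\tau)-f(\tau)\le\lceil kp\rceil$.
Since the chain is ordered, it follows that
\begin{equation}\label{eq:osc}
\Big|U^p_i(\tau)-\frac{pi}n-f(\tau)\Big|\le1+p
\qquad\text{for all } i\in\Z,\ \tau\ge0 .
\end{equation}

\noindent{\bf Step 2: oscillations in time.}
By \eqref{eq:osc}, all the differences $U^p_i(s)-U^p_i(0)$ are within $1+p$ of
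$f(s)$. Proposition~\ref{pro:key}, with $X=\tilde X=X^p$, $\tilde s=0$ and
$j=0$, therefore gives
\[
|f(s+\tau)-f(\tau)-f(s)|\le C\qquad\text{for all } s,\tau\ge0 .
\]
Fix $\tau>0$. By induction, $|f(k\tau+r)-kf(\tau)-f(r)|\le kC$ for $k\in\N$ and
$0\le r<\tau$. So the upper and lower limits of $f(t)/t$ as $t\to+\infty$ are
both within $C/\tau$ of $f(\tau)/\tau$. As $\tau$ is arbitrary, they are equal.
Their common value $\oF(p)$ satisfies $|f(\tau)-\oF(p)\tau|\le C$. Together
with \eqref{eq:osc}, this proves \eqref{eq:erg}, which clearly determines
$\oF(p)$.
\medskip

\noindent{\bf Step 3: Lipschitz continuity.}
Take $K\ge\max(1,p,q)$. Proposition~\ref{pro:key} for $X^p$ and $X^q$, with
$s=\tilde s=0$ and $j=0$, gives
$|U^p_0(\tau)-U^q_0(\tau)|\le\frac{c\tau}n|p-q|+C$. Divide by $\tau$ and let
$\tau\to+\infty$.
\end{proof}

\section{Hull functions and qualitative properties}\label{s5}

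Hull functions are obtained in \cite{FIM} by Perron's method; for a related
construction by Schauder's theorem, see \cite{Q}. Once \eqref{eq:erg} is known,
the classical monotone iteration is enough.

\begin{proof}[Proof of Theorem \ref{th:more}]
{\bf (i) Existence.}
Let $\lambda=\oF(p)$ and $P^0(z)=X^p(0)+z$. Let $\mathcal P$ be the set of
non-decreasing maps $P$ from $\R$ to the ordered configurations such that
\[
P(z+1)=P(z)+1,\qquad P_{i+n}(z)=P_i(z+p),\qquad
\sup_{i,z}|P_i(z)-P^0_i(z)|<\infty .
\]
With $S_\tau:X(0)\mapsto X(\tau)$, define
$(T_\tau P)(z)=S_\tau\big(P(z-\lambda\tau)\big)$. Compare $P(z-\lambda\tau)$
with integer translates of $X^p(0)$, and use \eqref{eq:erg} and
Lemma~\ref{lem:bounds}. This shows that $T_\tau P-P^0$ is bounded, uniformly in
$\tau\ge0$. By Lemma~\ref{lem:comp} and \eqref{eq:sym}, $T_\tau$ is then an
order preserving map of $\mathcal P$ into itself. It commutes with pointwise
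limits that stay at bounded distance from $P^0$, because such limits hold in
$E$ for each $z$.

Let $\T=[0,+\infty)$ if the $F_j$ are independent of $\tau$, and $\T=\N$
otherwise. Then $T_\tau T_\sigma=T_{\tau+\sigma}$ for $\tau\ge0$ and
$\sigma\in\T$. For $N\in\T$ set
\[
Q^N=\inf_{\tau\in\T,\ \tau\ge N}T_\tau P^0,\qquad
Q=\lim_{N\to\infty}Q^N=\sup_N Q^N\in\mathcal P .
\]
For $\sigma\in\T$ we have $T_\sigma Q^N\le Q^{N+\sigma}\le Q$, and hence
$T_\sigma Q\le Q$. So $T_\tau Q$ is non-increasing in $\tau\in\T$. It converges
to some $P\in\mathcal P$, and $T_\sigma P=P$ for all $\sigma\in\T$.

The function $H(\tau,z)=(T_\tau P)(z)$ is thus $1$-periodic in $\tau$, and
constant in $\tau$ if the $F_j$ are. Extend it periodically to $\tau\in\R$. For
$\tau>0$ we have $H(\tau,py+\lambda\tau)=S_\tau(P(py))$. By monotonicity and
continuity of the flow, the upper and lower semi-continuous envelopes of this
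function are $S_\tau(P(py\pm0))$. They solve \eqref{eq:ode} for each $y$, so
they are respectively a viscosity sub- and super-solution. By periodicity the
same holds for all times, and $H$ is a hull function.
\medskip

\noindent{\bf Uniqueness of $\lambda$.}
Let $H$ be a hull function for $(p,\lambda)$. Both envelopes of
$H_j(\tau,py+\lambda\tau)$ are at bounded distance from
$py+pj/n+\lambda\tau$, uniformly in $j$. By Lemma~\ref{lem:visc} below, on the
line $y=0$ they lie between $X^p-l$ and $X^p+l$ for some integer $l$. Then
\eqref{eq:erg} gives $\lambda=\oF(p)$.
\medskip

\noindent{\bf (ii)}
It suffices to consider $p\ge0$. The forces $F_j+L$ satisfy (A1)-(A6). The
corresponding chain $X^p$ depends continuously on $(L,p)$. It is non-decreasing
in $L$, since the Picard iterates for \eqref{eq:duh} are. By \eqref{eq:erg},
$U^p_0(\tau)/\tau\to\oF(L,p)$ locally uniformly in $(L,p)$. This gives
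continuity and monotonicity. Finally
$\frac12(\dot U^p_0+\dot\Xi^p_0)=F_0+L$, and the bound \eqref{eq:B} on $F_0$
holds for every $L$, with $K=\max(1,\lceil p\rceil)$. Averaging in time gives
$|\oF(L,p)-L|\le B$.
\end{proof}

\appendix
\section{Viscosity solutions of the microscopic system}

In \cite{FIM}, system \eqref{eq:eps} is understood in the viscosity sense. We
check that this gives nothing new. By scaling, we may take $\eps=1$.

A locally bounded, upper semi-continuous family $Y=(u_j,\xi_j)_j$ that satisfies
the second line of \eqref{eq:eps} is a \emph{sub-solution} if the following
holds. Whenever $v$ is a component of some $Y_i$, $\phi\in C^1$, and $v-\phi$
has a local maximum at a point $(\tau,y)$ with $\tau>0$, we have at this point
\[
\phi_\tau+\alpha_0v\le\Phi^v(\tau,Y),
\]
where $\Phi^v$ is the corresponding component of $\Phi_i$. Super-solutions are
defined symmetrically. A \emph{solution} is a family whose upper and lower
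envelopes are a sub- and a super-solution, lying respectively below and above
the initial data at $\tau=0$. The uniqueness class
\cite[Proposition 2.2]{FIM} consists of the solutions that stay at bounded
distance from the initial data on bounded time intervals.

The family defined by the chains \eqref{eq:line} is continuous, is $C^1$ in
time, and satisfies \eqref{eq:eps} pointwise (the second line holds by
\eqref{eq:sym} and uniqueness of chains). So it is a viscosity solution, and it
belongs to this class by Lemma~\ref{lem:bounds}. The next lemma, applied to the
two envelopes of any other solution in the class, shows that it is the only
one.

\begin{lem}[\bf Comparison along a line]\label{lem:visc}
Let $Y$ be a sub-solution on $[0,T)\times\R$, with $T<+\infty$, and let
$y_0\in\R$ be such that $Y_i(\tau,y_0)\le A(1+|i|)$ for some constant $A$. If
$X$ is a chain with $Y(0,y_0)\le X(0)$, then $Y(\tau,y_0)\le X(\tau)$ for
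$\tau<T$. The symmetric statement holds for super-solutions.
\end{lem}

\begin{proof}
Let $\psi_i(\tau)=e^{|i|+c\tau}/(T-\tau)$. Let $\mu$ be the supremum of
$(Y_i(\tau,y_0)-X_i(\tau))/\psi_i(\tau)$ over $\tau<T$, $i\in\Z$ and both
components. Suppose that $\mu>0$. By the growth bound and upper
semi-continuity, it is attained at some $\tau_0\in(0,T)$, for a component $v$
of some $Y_i$. Let $\chi(\tau)$ be the same component of $X_i+\mu\psi_i$.

On a compact neighbourhood of $(\tau_0,y_0)$, the function
$v-\chi-(\tau-\tau_0)^2-k(y-y_0)^2$ has a maximum point $(\tau_k,y_k)$. We have
$v(\tau_k,y_k)\ge\chi(\tau_k)$, and $(\tau_k,y_k)\to(\tau_0,y_0)$ as
$k\to\infty$. The function $\Phi^v(\tau,Y(\tau,y))$ is upper semi-continuous,
because $\Phi^v$ is continuous and non-decreasing in finitely many components
of $Y$. Passing to the limit in the sub-solution inequality, we find at
$\tau=\tau_0$
\[
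\dot\chi+\alpha_0\chi\le\Phi^v(\tau_0,Y(\tau_0,y_0))
\le\Phi^v(\tau_0,X+\mu\psi)\le\Phi^v(\tau_0,X)+c\mu\psi_i .
\]
But the left hand side equals
$\Phi^v(\tau_0,X)+\mu(\dot\psi_i+\alpha_0\psi_i)$, and $\dot\psi_i>c\psi_i$.
This is a contradiction.
\end{proof}

\end{document}
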